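\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title{The exact range of stepsizes for the averaged R\'ev\'esz estimator of a regression function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mokkadem, Pelletier and Slaoui (2009) average R\'ev\'esz's recursive regression estimator and prove a central limit theorem, for stepsizes $\g_n$ close to $1/n$ and for a restricted range of bandwidths $h_n$. We show, in any dimension $d$, that their central limit theorem holds if and only if $\g_n=o(h_n^d)$, and that the rate $\sqrt{nh_n^d}$ is reached if and only if $\limsup\g_nh_n^{-d}<2/\int K^2$, where $K$ is the kernel. Below this threshold the limit is Gaussian, with an explicit variance. Above it, we find the polynomial order of the error and a second threshold, beyond which the estimator diverges. We then extend the compact law of the iterated logarithm to all limits of $\g_nh_n^{-d}$ below the first threshold. Finally, we improve the known bound on the uniform error by a factor $\sqrt{\ln n}$, and show that the new rate is exact by computing the almost sure limit.
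\end{abstract}

\noindent{\bf Key words and phrases:} Regression estimation; Stochastic approximation algorithm; Averaging principle; Law of the logarithm.

\section{Introduction}

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be independent and identically distributed in $\R^d\times\R$. Let $f$ be the density of $X$, and set $r(x)=\E[Y|X=x]$ and $\sigma^2(x)=Var[Y|X=x]$. R\'ev\'esz (1973, 1977) proposed to estimate $r(x)$ online by a Robbins-Monro algorithm. With a kernel $K$, a bandwidth $(h_n)$ and a general stepsize $(\g_n)$, as in Gy\"orfi et al.\ (2002), this algorithm starts from a constant $r_0$ and reads
\begin{equation}\label{algo}
r_n(x)=r_{n-1}(x)+\g_nZ_n(x)\left[Y_n-r_{n-1}(x)\right],\qquad Z_n(x)=h_n^{-d}K\left(\frac{x-X_n}{h_n}\right).
\end{equation}
Its best rate requires $\g_n$ to be of order $1/n$, with a constant that depends on the unknown $f(x)$. To avoid this, Mokkadem, Pelletier and Slaoui (2009), hereafter MPS, apply the averaging principle of Ruppert and Polyak (see Polyak and Juditsky (1992)). They take $n\g_n\to\infty$, choose positive weights $(q_n)$, and define
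\[
\bar r_n(x)=\frac1{Q_n}\sum_{k=1}^nq_kr_k(x),\qquad Q_n=\sum_{k=1}^nq_k .
\]
For $d=1$, they prove a central limit theorem with rate $\sqrt{nh_n}$, a compact law of the iterated logarithm, and the almost sure bound $O(\ln n/\sqrt{nh_n}+h_n^2)$ on the uniform error (their Theorems 4, 5 and 6). If $\g_n$ and $h_n$ behave like $n^{-\alpha}$ and $n^{-a}$, these results need
\begin{equation}\label{old}
3/4<\alpha\le1,\qquad 1-\alpha<a<\min\left\{\alpha/3,\ (4\alpha-3)/2\right\}.
\end{equation}
For the usual choice $a=1/5$, this means $\alpha>17/20$. Mokkadem and Pelletier (2016) extend the study to multivariate regressors, and Slaoui (2013) considers large and moderate deviations under the stepsize conditions of MPS. Cardot, C\'enac and Zitt (2012) prove a central limit theorem for the analogous estimator of a conditional geometric median, assuming in particular $2\alpha-a>1$. To our knowledge, only sufficient conditions have been given so far.

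Our first aim is to find the necessary and sufficient condition. It is expressed through
\[
N_n=nh_n^d,\qquad \la_n=\g_nh_n^{-d},\qquad R=\int_{\R^d}K^2(u)\,du .
\]
About $N_n$ of the first $n$ observations fall near $x$, and each of them acts on \eqref{algo} with a step of order $\la_n$. We prove that the central limit theorem of MPS holds if and only if $\la_n\to0$. For $d=1$ and $a=1/5$, every $\alpha>1/5$ is thus allowed. If $\la_n\to\la<2/R$, the asymptotic variance is divided by $1-\la R/2$. From $\la=2/R$ on, the rate $\sqrt{N_n}$ is lost. The error is then of order $N_n^{1/\kappa-1+o(1)}$, for an explicit $\kappa$, up to a second threshold beyond which it diverges. These phenomena have parametric counterparts. Mou et al.\ (2020) find a stepsize correction to the variance of averaged linear algorithms with constant stepsize. The number $\kappa$ is the tail index of Kesten (1973), whose role in stochastic gradient methods is discussed by Hodgkinson and Mahoney (2020).

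Our second aim is to obtain the strong results for all these stepsizes. We prove the compact law of the iterated logarithm for every $\la<2/R$. For $\la=0$, and for $\la>0$ under an explicit stability condition, we show that the centred uniform error is almost surely equivalent to an explicit multiple of $\sqrt{\ln n/N_n}$. This is the analogue of the laws of the logarithm of Stute (1982) and of Einmahl and Mason (2000) for nonrecursive kernel estimators.

MPS replace the random factor $1-\g_nZ_n(x)$ by $1-\g_nf(x)$ and bound the resulting error. That error is not negligible when $\la>0$, and we make no such approximation. We use instead two exact martingale decompositions, one running backward in time for the weak results, and one running forward for the strong ones.

The results are stated in Section \ref{s2}. Section \ref{s3} deduces them from a series of lemmas, which are proved in Section \ref{s4}.

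\section{Assumptions and main results}\label{s2}

Like MPS, we use the sequences of Galambos and Seneta (1973).

\begin{defi}
A nonrandom positive sequence $(v_n)$ belongs to $\GS(v^*)$ if $n[1-v_{n-1}/v_n]\to v^*$.
\end{defi}

We assume that $Y$ is integrable, fix a version of its conditional law given $X$, and consider the following assumptions.

\begin{description}
\item[(H1)] $K:\R^d\to\R$ is bounded and integrable, and $\int K=1$.
\item[(H2)] $i)$ $(\g_n)\in\GS(-\alpha)$, $\g_n\to0$ and $n\g_n\to\infty$.\\
$ii)$ $(h_n)\in\GS(-a)$, $h_n\to0$ and $nh_n^d\to\infty$.\\
$iii)$ $(q_n)\in\GS(-q)$ with $q<(1+ad)/2$.
\item[(H3)] $i)$ The function $y\mapsto f(y)\E[1+Y^2|X=y]$ is bounded.\\
$ii)$ $f$, $r$ and $\sigma^2$ are continuous at $x$, and $f(x)>0$.\\
$iii)$ $\lim_{M\to\infty}\limsup_{y\to x}\E[Y^2\one_{|Y|>M}|X=y]=0$.
\item[(H4)] For some $\tau>0$ and some real $m(x)$, $\E[Z_n(x)(Y_n-r(x))]=h_n^\tau[f(x)m(x)+o(1)]$.
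\end{description}

Assumption (H2) imposes no relation between the stepsize and the bandwidth. Assumption (H4) is the usual Taylor expansion and serves only for the bias. Since $K$ may change sign, kernels of any order $\tau$ are allowed. The pointwise assumptions of MPS imply (H1)--(H4) with $d=1$ and $\tau=2$, as well as $\la_n\to0$.

For $\la<2/R$, we set
\[
v_\la(x)=\frac1{1-\la R/2}\ \frac{(1-q)^2}{1+ad-2q}\ \frac{\sigma^2(x)R}{f(x)} ,
\]
so that $v_0(x)$ is the variance found by MPS. For $p>0$, we also set
\[
\psi(p,\la)=\frac1\la\int_{\R^d}\left(|1-\la K(u)|^p-1\right)du\quad(\la>0),\qquad \psi(p,0)=-p .
\]
The function $\psi$ is continuous, by dominated convergence. It is convex in $p$, the ratio $\psi(p,\la)/p$ is nondecreasing in $p$, and $\psi(2,\la)=\la R-2$.

We treat the bias separately, since it does not depend on the stepsize at first order.

\begin{prop}[Bias of $\bar r_n$]\label{P}
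Let (H1)--(H4) hold. If $q<1-\tau a$, then
\[
\E\bar r_n(x)-r(x)=h_n^\tau[m^*(x)+o(1)],\qquad m^*(x)=\frac{1-q}{1-q-\tau a}\,m(x).
\]
Otherwise, $nh_n^{d+2\tau}\to0$ and $\E\bar r_n(x)-r(x)=o(N_n^{-1/2})$. These estimates are uniform on any compact set on which (H3) holds, $m$ is bounded and (H4) holds uniformly.
\end{prop}

\subsection{Weak convergence rate of the averaged estimator}

\begin{theor}[Weak pointwise convergence rate of $\bar r_n$]\label{T1}
Let (H1)--(H3) hold.
\begin{enumerate}
\item If $\limsup\la_n<2/R$, then
\[
\sqrt{nh_n^d\,(1-\la_nR/2)}\ \big(\bar r_n(x)-\E\bar r_n(x)\big)\stackrel{\mathcal D}{\to}\mathcal N\big(0,v_0(x)\big).
\]
\item If $\sigma^2(x)>0$, then, along any subsequence on which $\liminf\la_n\ge2/R$, and for every $L>0$,
\[
\sup_{y\in\R}\Prob\left[\sqrt{nh_n^d}\,|\bar r_n(x)-y|\le L\right]\to0 .
\]
\end{enumerate}
\end{theor}

The sequence $(\la_n)$ need be neither convergent nor bounded. By extracting subsequences on which it has a limit in $[0,\infty]$, and applying Proposition \ref{P}, we obtain the announced characterization.

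\begin{coro}\label{C}
Let (H1)--(H4) hold, with $\sigma^2(x)>0$ and $nh_n^{d+2\tau}\to c\in[0,\infty]$.
\begin{enumerate}
\item If $c<\infty$, then the convergence
\[
\sqrt{nh_n^d}\,\big(\bar r_n(x)-r(x)\big)\stackrel{\mathcal D}{\to}\mathcal N\big(\sqrt c\,m^*(x),\,v_0(x)\big)
\]
(with zero mean when $c=0$) holds if and only if $\g_n=o(h_n^d)$. The left-hand side is bounded in probability if and only if $\limsup\g_nh_n^{-d}<2/R$.
\item If $c=\infty$ and $\limsup\g_nh_n^{-d}<2/R$, then $h_n^{-\tau}(\bar r_n(x)-r(x))\to m^*(x)$ in probability.
\end{enumerate}
\end{coro}

Corollary \ref{C} contains Theorem 4 of MPS. Besides \eqref{old}, it removes their conditions $n\g_n/\ln\sum_{k\le n}\g_k\to\infty$ and $q<1-2a$, their third moment assumption, and the nonnegativity of $K$. In particular, the choice $q=ad$, which minimizes the variance, is available whenever $ad<1$.

\begin{theor}[Behaviour of $\bar r_n$ beyond the threshold]\label{T2}
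Let (H1)--(H3) hold, with $\sigma^2(x)>0$ and $\la_n\to\la\in[2/R,\infty[$.
\begin{enumerate}
\item If $\psi(1,\la)<0$, and if $\kappa$ is the zero of $\psi(\cdot,\la)$ in $]1,2]$, then
\[
\frac{\ln|\bar r_n(x)-\E\bar r_n(x)|}{\ln(nh_n^d)}\stackrel{\Prob}{\to}\frac1\kappa-1 .
\]
\item If $\psi(1,\la)>0$, then $|\bar r_n(x)|\to\infty$ in probability.
\end{enumerate}
\end{theor}

For example, take $K(u)=(1-|u|)_+$ on $\R$ and $\g_n=\la h_n$. The estimator is asymptotically normal with rate $\sqrt{nh_n}$ for $\la<3$, consistent with a slower rate for $3\le\la<2+\sqrt2$, and divergent for $\la>2+\sqrt2$. We do not identify a limit law in Theorem \ref{T2}, and we leave aside the case $\psi(1,\la)=0$.

\subsection{Strong convergence rate of the averaged estimator}

\begin{theor}[Strong pointwise convergence rate of $\bar r_n$]\label{T3}
Let (H1)--(H3) hold, with $ad<1$ and $\la_n\to\la<2/R$. Assume that $y\mapsto f(y)\E[|Y|^p|X=y]$ is bounded for some $p>2$. Then, almost surely, the sequence
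\[
\left(\sqrt{\frac{nh_n^d}{2\ln\ln n}}\,\big(\bar r_n(x)-\E\bar r_n(x)\big)\right)
\]
is relatively compact, with limit set $\big[-\sqrt{v_\la(x)},\sqrt{v_\la(x)}\big]$.
\end{theor}

For the uniform result, set $\bar K(u)=\sup_{|z|\le1}|K(u+z)|$ and add the following assumption.

\begin{description}
\item[(H5)] $i)$ $K$ is Lipschitz-continuous, and $\int(1+|u|)^\eta\bar K(u)\,du<\infty$ for some $\eta>0$.\\
$ii)$ $0<ad<1$, and there is $p>2/(1-ad)$ such that $\E|Y|^p<\infty$ and $y\mapsto f(y)\E[|Y|^p|X=y]$ is bounded.\\
$iii)$ $\la_n\to\la<\infty$ and $\psi(p,\la)<0$.
\end{description}

Condition $iii)$ implies $\la<2/R$. It holds automatically when $\g_n=o(h_n^d)$, and also when $K\ge0$ and $\la\|K\|_\infty<2$. We do not prove that it is necessary.

\begin{theor}[Exact strong uniform convergence rate of $\bar r_n$]\label{T4}
Let $I$ be a compact cube with nonempty interior. Let (H1), (H2) and (H5) hold, and let (H3) hold at every $x\in I$. Then
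\[
\lim_{n\to\infty}\sqrt{\frac{nh_n^d}{2\ln h_n^{-d}}}\ \sup_{x\in I}|\bar r_n(x)-\E\bar r_n(x)|=\max_{x\in I}\sqrt{v_\la(x)}\quad a.s.
\]
\end{theor}

Theorem 6 of MPS gives an upper bound larger by a factor $\sqrt{\ln n}$, under an exponential moment assumption. With Proposition \ref{P} and $h_n=(\ln n/n)^{1/(d+2\tau)}$, Theorem \ref{T4} shows that $\bar r_n$ attains the optimal uniform rate $(\ln n/n)^{\tau/(d+2\tau)}$ of Stone (1982).

\section{Outlines of the proofs}\label{s3}

The letters $c,C$ denote positive constants that may change from line to line, and $k_0$ is a fixed large integer. We often omit the argument $x$. Recall from Bojanic and Seneta (1973) that, if $(v_n)\in\GS(v^*)$, then $v_{\lfloor tn\rfloor}/v_n\to t^{v^*}$ locally uniformly in $t>0$, and $\sum_{k\le n}v_k\sim nv_n/(1+v^*)$ when $v^*>-1$. Set
\[
f_k=\E Z_k,\quad e_k=r_k-\E r_k,\quad S_n=\sum_{k=1}^nq_ke_k,\quad s_n=\frac{Q_n}{\sqrt{N_n}},\quad \omega_k=\frac{q_k^2}{h_k^d},\quad \theta_k=\frac{\g_{k-1}q_k}{\g_kq_{k-1}} .
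\]
Then $\sqrt{N_n}(\bar r_n-\E\bar r_n)=S_n/s_n$, the sequence $(s_n)$ belongs to $\GS((1+ad-2q)/2)$ and has a positive index, and
\begin{equation}\label{omega}
\sum_{k\le n}\omega_k\sim\frac{(1-q)^2}{1+ad-2q}\,s_n^2,\qquad \theta_k=1+o(\g_k),\qquad f_k\to f(x).
\end{equation}

We use the following elementary fact. Let $(v_n)\in\GS(v^*)$ and
\begin{equation}\label{rec}
u_n=(1-c_n\g_n)u_{n-1}+\g_nw_nv_n,\qquad c_n\to c_\infty>0 .
\end{equation}
If $(w_n)$ is bounded, then $u_n=O(v_n)$; if $w_n\to w$, then $u_n/v_n\to w/c_\infty$. Indeed, since $v_{n-1}/v_n=1+o(\g_n)$, one may assume $v_n\equiv1$, and then iterate, using $\sum\g_n=\infty$. The argument is uniform in a parameter.

\paragraph{Proof of Proposition \ref{P}.}
The sequence $u_k=\E r_k-r$ satisfies $u_k=(1-\g_kf_k)u_{k-1}+\g_k\E[Z_k(Y_k-r)]$. By \eqref{rec}, $\E r_k\to r$ under (H3), uniformly on a compact set on which (H3) holds. Under (H4), we get $u_k/h_k^\tau\to m$. If $q<1-\tau a$, we conclude by summation. Otherwise $2\tau a>1-ad$, and $\sum_{k\le n}q_kh_k^\tau=O(n^\ep)$ for every $\ep>0$, which is $o(s_n)$ for small $\ep$. \hfill$\square$

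\subsection{The backward decomposition}

Let $\zeta_k=Z_k(Y_k-\E r_{k-1})-\E[Z_k(Y_k-\E r_{k-1})]$. These variables are independent and centred, and $e_k=(1-\g_kZ_k)e_{k-1}+\g_k\zeta_k$ with $e_0=0$. Hence
\begin{equation}\label{back}
S_n=\sum_{k=1}^nq_k\beta_k\zeta_k,\qquad \beta_k=\beta_{k,n}=\frac{\g_k}{q_k}\sum_{j=k}^nq_j\prod_{i=k+1}^j(1-\g_iZ_i).
\end{equation}
The variable $\beta_k$ is a function of $X_{k+1},\dots,X_n$. So \eqref{back}, read from $k=n$ down to $k=1$, is a sum of martingale differences for the $\sigma$-fields $\mathcal G_k=\sigma((X_j,Y_j),j>k)$. Moreover,
\begin{equation}\label{beta}
\beta_n=\g_n,\qquad \beta_{k-1}=\g_{k-1}+\theta_k(1-\g_kZ_k)\beta_k .
\end{equation}
If $(\la_k)$ is bounded, a change of variables gives, for every $p>0$,
\begin{equation}\label{psi}
\E|1-\g_kZ_k|^p=1+\g_k\left[f(x)\psi(p,\la_k)+o(1)\right].
\end{equation}
If moreover $p\ge1$ and $\limsup\psi(p,\la_k)<0$, Minkowski's inequality yields $\|\beta_{k-1}\|_p\le\g_{k-1}+(1-c\g_k)\|\beta_k\|_p$ for $k>k_0$, and therefore
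\begin{equation}\label{mom}
\sup_{k\le n<\infty}\E|\beta_{k,n}|^p<\infty .
\end{equation}

The main lemma identifies the occupation measures of $(\beta_k)$, in the spirit of Kurtz (1992). Fix $\delta\in]0,1[$, and let $(\pi_k)_{\delta n<k\le n}$ be the probability vector proportional to $(\omega_k)$. Note that $c/n\le\pi_k\le C/n$.

\begin{lemma}\label{Locc}
Consider a subsequence along which $\la_n\to\la\in[0,\infty]$, and events $\Omega_n$ with $\liminf\Prob(\Omega_n)>0$. Suppose that the probability measures
\[
\nu_n=\sum_{\delta n<k\le n}\pi_k\,\Prob[\beta_{k,n}\in\cdot\,|\,\Omega_n]
\]
converge weakly to a probability measure $\nu$ with finite second moment. Then $\la R<2$ and
\[
\int b^2\,\nu(db)=V:=\frac{2}{f^2(x)(2-\la R)} .
\]
\end{lemma}

For the lower bounds, given $T_n>0$, we set
\[
\Theta_n=h_n^d\sum_{n/2<k\le n}\min\{1,\beta_{k,n}^2/T_n^2\}.
\]

\begin{lemma}\label{Lconc}
Let $\sigma^2(x)>0$. If $\Theta_n\to\infty$ in probability along a subsequence, then, along it, $\sup_y\Prob[|\bar r_n-y|\le LT_n/N_n]\to0$ for every $L>0$.
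\end{lemma}

\begin{lemma}\label{Lsuper}
Let $\la_n\to\la\in[2/R,\infty[$, and let $p\in]0,2]$ satisfy $\psi(p,\la)>0$. If $T_n\to\infty$ and $T_n^p=o(N_n)$, then $\Theta_n\to\infty$ in probability.
\end{lemma}

\paragraph{Proof of Part 1 of Theorem \ref{T1}.}
By continuity of $\psi$, \eqref{mom} holds for some $p>2$. It suffices to show that $S_n/s_n$ converges in law to $\mathcal N(0,v_\la)$ along any subsequence on which $\la_n\to\la$. Since $\E r_k\to r$ and $h_k^d|\zeta_k|\le C(1+|Y_k|)$, (H3) and a change of variables give
\begin{equation}\label{zeta}
h_k^d\,\E\zeta_k^2\to f\sigma^2R,\qquad \lim_{M\to\infty}\limsup_{k\to\infty}h_k^d\,\E\big[\zeta_k^2\one_{h_k^d|\zeta_k|>M}\big]=0 .
\end{equation}

We claim that $V_n=\sum\pi_k\beta_k^2\to V$ in probability. Let $\Omega_n$ be $\{V_n>V+\ep\}$ or $\{V_n<V-\ep\}$, and suppose that $\Prob(\Omega_n)\ge c$ along a further subsequence. By \eqref{mom}, the measures $\nu_n$ have bounded $p$-th moments. Lemma \ref{Locc} then gives $\E[V_n|\Omega_n]=\int b^2d\nu_n\to V$, which is absurd.

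By \eqref{mom} and \eqref{zeta}, the indices $k\le\delta n$ contribute $O(\delta^{1+ad-2q})$ to the variance of $S_n/s_n$. Letting $\delta\to0$ and using \eqref{omega}, we obtain the limit of the conditional variance:
\[
s_n^{-2}\sum_{k\le n}q_k^2\beta_k^2\,\E\zeta_k^2\stackrel{\Prob}{\to}\frac{(1-q)^2}{1+ad-2q}f\sigma^2RV=v_\la .
\]
For $k>\delta n$, the inequality $q_k|\beta_k\zeta_k|>\ep s_n$ forces $|\beta_k|$ or $h_k^d|\zeta_k|$ to exceed $cN_n^{1/4}$. As $\beta_k$ and $\zeta_k$ are independent, Lindeberg's condition follows from \eqref{mom} and \eqref{zeta}. The central limit theorem for martingale arrays (Hall and Heyde (1980), Corollary 3.1, with a constant limit variance) concludes the proof. \hfill$\square$

\paragraph{Proof of Part 2 of Theorem \ref{T1}.}
We may assume that $\la_n\to\la\in[2/R,\infty]$ along the subsequence. Take $T_n=\sqrt{N_n}$, so that $\Theta_n=n^{-1}\sum_{n/2<k\le n}\min\{N_n,\beta_k^2\}$. Suppose that, for some $M$, the events $\Omega_n=\{\Theta_n\le M\}$ satisfy $\Prob(\Omega_n)\ge c$ along a further subsequence. With $\delta=1/2$, we then have $\int\min\{N_n,b^2\}d\nu_n\le CM$. So $(\nu_n)$ is tight and its limit points have a finite second moment, which contradicts Lemma \ref{Locc}. Thus $\Theta_n\to\infty$ in probability, and Lemma \ref{Lconc} applies. \hfill$\square$

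\paragraph{Proof of Theorem \ref{T2}.}
In Part 1, let $1<p<\kappa$, so that \eqref{mom} holds. For martingale differences $\xi_k$ and $1\le p\le2$, one has $\E|\sum\xi_k|^p\le2\sum\E|\xi_k|^p$ (von Bahr and Esseen (1965)). Hence
\[
\E|S_n|^p\le C\sum_{k\le n}q_k^ph_k^{d(1-p)}\le Cnq_n^ph_n^{d(1-p)},
\]
because $pq<p(1+ad)/2\le1+ad(p-1)$. This gives $\bar r_n-\E\bar r_n=O_\Prob(N_n^{1/p-1})$. If $\kappa=2$, the matching lower bound is Part 2 of Theorem \ref{T1}. If $\kappa<2$, it follows from Lemmas \ref{Lconc} and \ref{Lsuper}, with $\kappa<p<p'<2$ and $T_n=N_n^{1/p'}$.

In Part 2, choose $p<p'<1$ with $\psi(p,\la)>0$, and apply the same lemmas with $T_n=N_n^{1/p'}$, for which $T_n/N_n\to\infty$. \hfill$\square$

\subsection{The forward decomposition}

We treat two settings together. In setting (P), the assumptions of Theorem \ref{T3} hold and $I=\{x\}$; we decrease $p$ so that $2<p\le4$ and $\psi(p,\la)<0$. In setting (U), the assumptions of Theorem \ref{T4} hold, and we fix $\vartheta$ with $1/p<\vartheta<(1-ad)/2$.

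\begin{lemma}\label{Lapr}
In setting (P), $\sup_n\E|r_n|^p<\infty$. In setting (U), it suffices to prove Theorem \ref{T4} with $Y_k$ replaced by $Y_k\one_{|Y_k|\le k^\vartheta}$ in \eqref{algo}. After this replacement, almost surely for $n$ large, $\sup_I|e_n|\le n^\vartheta$ and the functions $e_1,\dots,e_n$ are $n^7$-Lipschitz on $I$.
\end{lemma}

In setting (U), we make this replacement from now on. Uniformly on $I$, it changes $\E[Z_kY_k]$ by $O(k^{-1/2})$ and the second moments below by $o(1)$, so we keep the same notation. We fix a grid $I_n\subset I$ of $O(n^{8d})$ points, within distance $n^{-8}$ of every point of $I$. We let $\chi_k$ be the indicator of $\{\sup_I|e_{k-1}|\le k^\vartheta\}$, which almost surely equals $1$ for large $k$. In setting (P), we put $I_n=\{x\}$ and $\chi_k=1$.

Let $\F_k=\sigma((X_j,Y_j),j\le k)$, $\mathcal W_k=Z_k(Y_k-r_{k-1})$ and $D_k=\mathcal W_k-\E[\mathcal W_k|\F_{k-1}]$. Then
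\begin{equation}\label{forw}
e_k=(1-\g_kf_k)e_{k-1}+\g_kD_k .
\end{equation}
We take $k_0$ such that $0<\g_kf_k<1$ on $I$ for $k\ge k_0$ and, in setting (U), such that $(h_k)_{k\ge k_0}$ decreases. We define the martingale
\[
M_n(x)=\sum_{k=k_0}^ng_k(x)\chi_kD_k(x),\qquad g_k=\g_k\sum_{j\ge k}q_j\prod_{i=k+1}^j(1-\g_if_i),
\]
and write $\langle\cdot,\cdot\rangle$ for predictable brackets.

\begin{lemma}\label{LSM}
Uniformly on $I$, $g_k/q_k\to1/f$. For each $\delta\in]0,1[$, almost surely and uniformly on $I$,
\[
|S_n-M_n|\le O(1)+o(1)\max_{k\le n}|M_k|+\max_{(1-\delta)n\le k\le n}|M_n-M_k| .
\]
\end{lemma}

\begin{lemma}\label{Lbr}
Almost surely, $\sup_I\sum_{k\le n}\omega_k(1+e_{k-1}^2)=O(s_n^2)$. For each $\ep>0$ there is $\delta>0$ such that, almost surely for $n$ large,
\[
\big|\langle M(x),M(x')\rangle_n-v_\la(x)s_n^2\big|\le\ep s_n^2\qquad\text{for all }x,x'\in I\text{ with }|x-x'|\le\delta h_n .
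\]
\end{lemma}

The lower bound in Theorem \ref{T4} rests on the next lemma. Its proof adapts the truncated moment method that is classical for the random energy model.

\begin{lemma}\label{Lmax}
Given $t\in]0,1[$ and $c_0>0$, there are $\ep_0,c_1>0$ such that the following holds for $J$ large enough. Let $M^1,\dots,M^J$ be martingales for a common filtration, null at $0$, with increments bounded by $J^{-c_0}$. Let $\Gamma$ be the event that
\[
|\langle M^j\rangle_n-1|\le\ep_0\ \text{ for all }j,\qquad \sum_{k\le n}\E\big[|\Delta M_k^i\Delta M_k^j|\,\big|\F_{k-1}\big]\le J^{-c_0}\ \text{ for all }i\ne j .
\]
Then $\Prob\big[\Gamma,\ \max_jM_n^j\le t\sqrt{2\ln J}\big]\le J^{-c_1}$.
\end{lemma}

\paragraph{Proof of Theorem \ref{T3}.}
We use Chow's theorem (Hall and Heyde (1980), Theorem 2.18): if $\xi_k$ are martingale differences, $b_k\uparrow\infty$, and $\sum b_k^{-u}\E|\xi_k|^u<\infty$ for some $u\in[1,2]$, then $\sum_{k\le n}\xi_k=o(b_n)$ a.s.

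By Lemma \ref{Lapr}, $\E|D_k|^p\le Ch_k^{d(1-p)}$. Hence
\[
\sum s_k^{-p}\E|\Delta M_k|^p\le C\sum k^{-1}N_k^{1-p/2}<\infty .
\]
Chow's theorem and Lemma \ref{Lbr} show that $[M]_n=\sum_{k\le n}(\Delta M_k)^2$ satisfies $[M]_n/s_n^2\to v_\la$ a.s. By Skorokhod's embedding (Hall and Heyde (1980), Theorem A.1), we may write $M_n=W(T_n)$. Here $W$ is a Brownian motion, and $T_n-[M]_n$ is a martingale whose $k$-th increment has a moment of order $p/2$ at most $C\E|\Delta M_k|^p$. By Chow's theorem again, $T_n/s_n^2\to v_\la$ a.s.

Set $t_n=s_n\sqrt{2\ln\ln n}$. Strassen's (1964) functional law of the iterated logarithm for $W$ shows that, almost surely, $(M_n/t_n)$ is bounded with limit set $[-\sqrt{v_\la},\sqrt{v_\la}]$, and that
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\ t_n^{-1}\max_{(1-\delta)n\le k\le n}|M_n-M_k|=0 .
\]
Lemma \ref{LSM} then gives $S_n-M_n=o(t_n)$ a.s. \hfill$\square$

\paragraph{Proof of Theorem \ref{T4}.}
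Set $t_n=s_n\sqrt{2\ln h_n^{-d}}$ and $v^*=\max_Iv_\la$, and note that $\ln h_n^{-d}\sim ad\ln n$. Freedman's (1975) inequality states that a martingale $M$, null at $0$ and with increments bounded by $b$, satisfies
\begin{equation}\label{Fr}
\Prob\Big[\max_{k\le n}|M_k|\ge y,\ \langle M\rangle_n\le w\Big]\le2\exp\Big(-\frac{y^2}{2w+2by/3}\Big).
\end{equation}
Here $|g_k\chi_kD_k|\le Cq_kh_k^{-d}k^\vartheta\le Cs_kk^\vartheta N_k^{-1/2}$. Since $2\vartheta<1-ad$, the increments of $M(x)$ up to time $n$ are at most $Cs_nn^{-c}$.

\emph{Oscillations.} Consider the martingales $M(x)$, $M(x)-M(x')$ and $(M_k(x)-M_{k\wedge m}(x))_k$, for $x,x'\in I_n$ and $m\le n$. Their number is polynomial in $n$. By \eqref{Fr} and the Borel-Cantelli lemma, there is $C$ with the following property. For each $w>0$, almost surely for $n$ large, each of them whose bracket at time $n$ is at most $ws_n^2$ stays below $C\sqrt w\,t_n$ in absolute value up to time $n$.

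By Lemma \ref{Lbr}, the brackets of the first family are $O(s_n^2)$. Those of the other two are arbitrarily small multiples of $s_n^2$ when $|x-x'|\le2\delta h_n$ and $m\ge(1-2\delta)n$, with $\delta$ small. Also, by Lemma \ref{Lapr}, replacing $x\in I$ by the nearest point of $I_n$ changes $S_m(x)$ by at most $Q_n/n=o(s_n)$. With Lemma \ref{LSM}, we deduce that, for any $\ep>0$ and all small $\delta$, almost surely for $n$ large,
\begin{equation}\label{osc}
|S_m(x)-M_n(x')|\le\ep t_n\quad\text{if }(1-\delta)n\le m\le n,\ x\in I,\ x'\in I_n,\ |x-x'|\le\delta h_n .
\end{equation}
In this range, $t_m/t_n$ is close to $1$. It therefore remains to bound $M_n$ along the sequence $n=\lfloor(1+\delta)^j\rfloor$, on which every negative power of $n$ is summable.

\emph{Upper bound.} Let $I_n'\subset I_n$ be a $\delta h_n$-net of $I$ with $O(h_n^{-d})$ points. Apply \eqref{Fr} at each of them, with $w=(\sqrt{v^*}+\ep/2)^2s_n^2$ and $y=(\sqrt{v^*}+\ep)t_n$. The sum of the probabilities is $O(n^{-c})$. By Lemma \ref{Lbr}, almost surely $\max_{I_n'}|M_n|\le(\sqrt{v^*}+\ep)t_n$ for large $n$ in the sequence.

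\emph{Lower bound.} Assume $v^*>0$. Choose $x_1,\dots,x_J\in I_n$ within $1/\ln n$ of a maximizer of $v_\la$, at mutual distances at least $h_n^{1-\ep}$, with $\ln J\sim(1-\ep)\ln h_n^{-d}$. For $i\neq j$ and $z=(x_j-x_i)/h_k$, we have
\[
h_k^d\,\E\big[|D_k(x_i)D_k(x_j)|\,\big|\F_{k-1}\big]\le C\Big(\int|K(u)K(u+z)|du+h_k^d\Big)\big(1+e_{k-1}^2(x_i)+e_{k-1}^2(x_j)\big).
\]
The integral is bounded, and is at most $C|z|^{-\eta}$ by (H5). For $n^{1-\ep/2}\le k\le n$, we have $|z|\ge n^c$ and $h_k^d\le n^{-c}$. We apply the first statement of Lemma \ref{Lbr} at the times $n^{1-\ep/2}$ and $n$, and get
\[
\max_{i\ne j}\sum_{k\le n}\E\big[|\Delta M_k(x_i)\Delta M_k(x_j)|\,\big|\F_{k-1}\big]=O(n^{-c}s_n^2)\quad a.s.
\]
So the martingales $M(x_j)/(s_n\sqrt{v^*})$ fit Lemma \ref{Lmax} with $t=1-\ep$ and some $c_0>0$, and, almost surely, $\Gamma$ occurs for large $n$. By the Borel-Cantelli lemma, almost surely $\max_jM_n(x_j)\ge(1-\ep)^2\sqrt{v^*}\,t_n$ for large $n$ in the sequence.

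We conclude by \eqref{osc}, letting $\delta\to0$ and then $\ep\to0$. \hfill$\square$

\section{Proof of Lemmas}\label{s4}

\subsection{Proof of Lemma \ref{Locc}}

Along the subsequence, $\la_k\to\la$ uniformly in $\delta n<k\le n$. Indeed, $\la_k/\la_n$ is bounded away from $0$ and $\infty$, and it tends to $1$ if $0<\la<\infty$, because the index of $(\la_n)$ is then zero.

Let $\phi$ be smooth with compact support. Since $b\phi'(b)$ is bounded, we have
\begin{equation}\label{lip}
|\phi((1-z)b)-\phi(b)|\le C\min\{1,|z|\}\qquad(b,z\in\R),
\end{equation}
and the same holds for $\phi'$. For $0<\ell<\infty$, define
\[
\mathcal L_\ell\phi(b)=\phi'(b)+\frac{f(x)}\ell\int\big[\phi((1-\ell K(u))b)-\phi(b)\big]du ,
\]
and set $\mathcal L_0\phi(b)=(1-f(x)b)\phi'(b)$ and $\mathcal L_\infty\phi=\phi'$. By \eqref{lip} and dominated convergence, $(\ell,b)\mapsto\mathcal L_\ell\phi(b)$ is bounded and continuous on $[0,\infty]\times\R$.

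Let $\Delta_k=\phi(\beta_{k-1})-\phi(\beta_k)$. By \eqref{beta}, \eqref{lip} and $\theta_k=1+o(\g_k)$,
\[
\Delta_k=\g_k\phi'(\beta_k)+\phi((1-\g_kZ_k)\beta_k)-\phi(\beta_k)+o(\g_k)+O(\g_k^2|Z_k|),
\]
with nonrandom bounds in the remainders. We have $\E|Z_k|\le C$ and $\int|K(u)||f(x-h_ku)-f(x)|du\to0$. It follows that
\[
\E[\Delta_k|\mathcal G_k]=\g_k\left[\mathcal L_{\la_k}\phi(\beta_k)+o(1)\right],\qquad \E\Delta_k^2\le C\E|\Delta_k|\le C\g_k .
\]
Now $\sum\pi_k\g_k^{-1}\Delta_k=O(1/(n\g_n))$ by Abel summation, since $\phi$ is bounded and $(\omega_k/\g_k)$ is in a class $\GS$. The martingale sum $\sum\pi_k\g_k^{-1}(\Delta_k-\E[\Delta_k|\mathcal G_k])$ has variance $O(1/(n\g_n))$. Thus $\sum\pi_k\mathcal L_{\la_k}\phi(\beta_k)\to0$ in $L^2$, and its conditional expectation given $\Omega_n$ tends to $0$ as well. By tightness and continuity,
\begin{equation}\label{inv}
\int\mathcal L_\la\phi\,d\nu=0 .
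\end{equation}

Apply \eqref{inv} to $b\varphi(b/T)$ and $b^2\varphi(b/T)$, where $\varphi$ is a smooth cut-off function equal to $1$ near $0$. For $T\ge1$, their derivatives are bounded by $C(1+|b|)$, so their images under $\mathcal L_\la$ are bounded by $C(1+b^2)$. Letting $T\to\infty$ extends \eqref{inv} to the functions $b$ and $b^2$. If $\la=\infty$, the first one gives $1=0$. So $\la<\infty$, and we obtain
\[
1=f(x)\int b\,d\nu,\qquad 2\int b\,d\nu=f(x)(2-\la R)\int b^2d\nu .
\]
Both conclusions follow. \hfill$\square$

\subsection{Proof of Lemma \ref{Lconc}}

Write $\mathcal Q(\xi,\ell)=\sup_z\Prob[z\le\xi\le z+\ell]$. The Kolmogorov-Rogozin inequality (Petrov (1995), Theorem 2.15) states that, for independent $\xi_k$ and $0<\ell_k\le L$,
\[
\mathcal Q\Big(\sum\xi_k,L\Big)\le CL\Big(\sum\ell_k^2\,[1-\mathcal Q(\xi_k,\ell_k)]\Big)^{-1/2}.
\]
There is $\delta\in]0,1[$ such that the conditional law of $Y$ given $X=y$ satisfies $\mathcal Q(Y,\delta)\le1-\delta$ whenever $|y-x|\le\delta$. Otherwise, these laws would converge to a point mass along a sequence $y\to x$, and (H3) would give $\sigma^2(x)=0$.

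Fix a bounded set $U$ of positive measure on which $|K|\ge c$. For $n/2<k\le n$, let
\[
a_k=\one_{(x-X_k)/h_k\in U}\min\{1,\beta_k^2/T_n^2\}\in[0,1].
\]
Then $\sum\E[a_k|\mathcal G_k]\ge c\Theta_n$ for large $n$. Since $e^{-z}\le1-z/2$ on $[0,1]$, the variable $\exp(-\sum a_k+\frac12\sum\E[a_k|\mathcal G_k])$ has expectation at most $1$. Hence $\sum a_k\to\infty$ in probability.

Given $X_1,\dots,X_n$, the $Y_k$ are independent, and $N_n\bar r_n/T_n$ is a constant plus $\sum w_kY_k$, where $w_k=N_nq_k\beta_kZ_k/(Q_nT_n)$. For $k>n/2$, we have $|w_k|\ge c\sqrt{a_k}$, and we may take $c\le1\le L$. We apply the inequality conditionally to the terms with $a_k>0$, with $\ell_k=c\delta\sqrt{a_k}$. Adding the other terms does not increase $\mathcal Q$. So, for large $n$ and all $y$,
\[
\Prob\big[|\bar r_n-y|\le LT_n/N_n\,\big|\,X_1,\dots,X_n\big]\le CL\Big(\sum a_k\Big)^{-1/2},
\]
and we conclude by dominated convergence. \hfill$\square$

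\subsection{Proof of Lemma \ref{Lsuper}}

Let $n$ be large, $n/2<k\le n$, and $b'=\g_{k-1}+\theta_k(1-\g_kZ_k)b$ with $b$ nonrandom. For $|b|\ge4$, the term $\g_{k-1}$ changes $\E|b'|^p$ by at most $C\g_k(1+|b|^{p-1})$. This is clear if $p\ge1$. If $p<1$, the change in $|b'|^p$ is $O(\g_k)$ on $\{\g_k|Z_k|\le1/2\}$, and at most $1$ on the complement, whose probability is $O(\g_k)$. By \eqref{psi}, there is thus a constant $y$ such that $\E|b'|^p-|b|^p\ge\g_k$ whenever $|b|>y$.

Write $T=T_n$ and $\phi(b)=\min\{(|b|^p-y^p)_+,T^p\}$. We claim that, for all $b$,
\begin{equation}\label{drift}
\E\phi(b')-\phi(b)\ge\g_k\one_{|b|>y}-C\g_kT^p\min\{1,b^2/T^2\}.
\end{equation}
As $\g_kZ_k$ is bounded, there is $C_0\geq1$ such that $|b|\le T/C_0$ implies $|b'|\le T$. For such $b$, \eqref{drift} follows from the previous inequality if $|b|>y$, and from $\phi(b)=0$ if $|b|\le y$. Now let $|b|>T/C_0$. The function $\phi$ takes its values in $[0,T^p]$ and is $CT^p$-Lipschitz in $\ln|b|$. So $\phi(b')-\phi(b)\ge-CT^p\g_k(1+|Z_k|)$, and \eqref{drift} holds again.

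Fix $M$, and let $\iota_k$ be the indicator of the event $\{h_n^d\sum_{j=k}^n\min\{1,\beta_j^2/T^2\}\le M\}\in\mathcal G_k$. By telescoping, $\sum_{n/2<k\le n}\iota_k[\phi(\beta_{k-1})-\phi(\beta_k)]\le T^p$. Taking expectations, and using \eqref{drift} and $ch_n^d\le\g_k\le Ch_n^d$, we get
\[
\frac1n\,\E\sum_{n/2<k\le n}\iota_k\one_{|\beta_k|>y}\le\frac{C(1+M)T^p}{N_n}\to0 .
\]
On $\Omega_n=\{\Theta_n\le M\}$, all the $\iota_k$ equal $1$. If $\Prob(\Omega_n)\ge c$ along a subsequence, the measures $\nu_n$ of Lemma \ref{Locc} therefore have a limit point supported by $[-y,y]$. This is impossible, since $\la R\ge2$. \hfill$\square$

\subsection{Proof of Lemma \ref{Lapr}}

In setting (U), cover $I$ by $O(h_n^{-d})$ subcubes of diameter at most $\delta h_n$, which we call cells. In setting (P), the only cell is $\{x\}$. Taking suprema over a given cell, set
\[
A_k=\sup|1-\g_kZ_k|,\qquad B_k=|Y_k|\sup\g_k|Z_k|,\qquad \rho_k=\sup|r_k| .
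\]
If $\delta$ is small and $k_0$ is large, then, for $k_0\le k\le n$ and all cells,
\begin{equation}\label{cell}
A_k\le C,\qquad \E|A_k^p-1|+\E B_k+\E B_k^p\le C\g_k,\qquad \E A_k^p\le1-c\g_k .
\end{equation}
The first two bounds follow from a change of variables and, in setting (U), from the integrability of $\bar K$. The third one is \eqref{psi} in setting (P). In setting (U), \eqref{psi} is uniform on $I$, and the supremum over the cell adds at most $C\g_k\int\min\{\delta,\bar K\}$, which is small with $\delta$.

Since $\rho_k\le A_k\rho_{k-1}+B_k$, we have
\[
\rho_k^p\le A_k^p\rho_{k-1}^p+C\big(B_k\rho_{k-1}^{p-1}+B_k^p\big).
\]
By independence and Young's inequality, $\E\rho_k^p\le(1-c\g_k)\E\rho_{k-1}^p+C\g_k$. So $\E\rho_k^p\le C$, which settles setting (P). We now work in setting (U). The bounds above hold with or without truncation of the $Y_k$.

The last display also gives $\E(\rho_k^p-\rho_{k-1}^p)_+\le C\g_k\le Ch_k^d$, so that $\E\max_{k\le n}\rho_k^p\le CN_n$. Summing over the cells, we get $\E\max_{k\le n}\sup_I|r_k|^p\le Cn$. As $\vartheta>1/p$, the Borel-Cantelli lemma along $n=2^j$ shows that $\sup_I|e_n|=o(n^\vartheta)$ a.s.

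The Lipschitz constant $H_k$ of $r_k$ on a cell satisfies $H_k\le A_kH_{k-1}+Ch_k^{-1}(|Y_k|+\rho_{k-1})$. Since $\E A_k\le1$ for $k\ge k_0$, we have $\E H_k\le Cn/h_n$. The sum of the $H_k$ over $k\le n$ and over the cells thus has expectation at most $Cn^2h_n^{-d-1}\le Cn^4$. The Borel-Cantelli lemma gives the Lipschitz bound.

Finally, let $r_k'$ be the algorithm run on the truncated responses. Since $\E|Y|^p<\infty$, there is almost surely $l\ge k_0$ beyond which no truncation occurs. Then $r_k-r_k'=(r_l-r_l')\prod_{j=l+1}^k(1-\g_jZ_j)$. For each fixed $l$, \eqref{cell} with $n=k$ gives
\[
\E\sup_I\prod_{j=l+1}^k|1-\g_jZ_j|\le Ch_k^{-d}\prod_{j=l+1}^k(1-c\g_j),
\]
which decreases faster than any power of $k$, because $k\g_k\to\infty$. Hence $\sum q_k\sup_I|r_k-r_k'|<\infty$ a.s. Moreover, $\E[|Z_kY_k|\one_{|Y_k|>k^\vartheta}]\le Ck^{-\vartheta(p-1)}\le Ck^{-1/2}$. By \eqref{rec}, $\sup_I|\E r_k-\E r_k'|=O(k^{-1/2})$, and $\sum_{k\le n}q_kk^{-1/2}=o(s_n)$. Truncation therefore changes $S_n$ by $o(s_n)$, almost surely and uniformly on $I$. \hfill$\square$

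\subsection{Proof of Lemma \ref{LSM}}

Write $\theta_i(1-\g_if_i)=1-c_i\g_{i-1}$, so that $c_i\to f$ uniformly on $I$. Then
\[
\frac{g_k}{q_k}=\sum_{j\ge k}\g_j\prod_{i=k+1}^j(1-c_i\g_{i-1}),\qquad\text{whereas}\qquad \sum_{j\ge k}c_{j+1}\g_j\prod_{i=k+1}^j(1-c_i\g_{i-1})=1
\]
for large $k$, by telescoping. This proves the first statement.

Let $\Pi_j=\prod_{i=k_0}^j(1-\g_if_i)$ and $P_k=\sum_{j\ge k}q_j\Pi_j=g_k\Pi_k/\g_k$. By \eqref{forw}, the coefficient of $D_k$ in $S_n$ is $g_k(1-u_k)$ for $k_0\le k\le n$, where $u_k=P_{n+1}/P_k$. The finitely many indices with $k<k_0$ or $\chi_k=0$ contribute $O(1)$. With $u_{k_0-1}=0$ and $M_{k_0-1}=0$, Abel summation gives
\[
M_n-S_n=O(1)+\sum_{k=k_0}^nu_k\Delta M_k=O(1)+\sum_{k=k_0}^n(u_k-u_{k-1})(M_n-M_{k-1}).
\]
The sequence $(u_k)$ is increasing and bounded by $1$. For $m=\lceil(1-\delta)n\rceil$, we have $u_m\le C\Pi_{n+1}/\Pi_m\le Ce^{-c\delta n\g_n}\to0$. It remains to split the last sum at $k=m$. \hfill$\square$

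\subsection{Proof of Lemma \ref{Lbr}}

A prime denotes evaluation at $x'$. Assume $|x-x'|\le2\delta h_n$, so that $|x-x'|\le2\delta h_k$ for $k_0\le k\le n$. Put $F_k=1+e_{k-1}^2+e_{k-1}'^2$. We write $\ep_k$ for nonrandom quantities, independent of $n,x,x'$, such that $\lim_{\delta\to0}\limsup_k\ep_k=0$.

With $z=(x'-x)/h_k$, the variable $h_k^d\E[\mathcal W_k\mathcal W_k'|\F_{k-1}]$ equals
\[
\int K(u)K(u+z)\,\E\big[(Y_k-r_{k-1})(Y_k-r_{k-1}')\,\big|\,\F_{k-1},X_k=x-h_ku\big]f(x-h_ku)\,du .
\]
We substitute $r_{k-1}=\E r_{k-1}+e_{k-1}$ and use $\E r_{k-1}\to r$. The product of the conditional means of $\mathcal W_k$ and $\mathcal W_k'$ is $O(F_k)$. Therefore
\begin{equation}\label{cov}
h_k^d\,\E[D_kD_k'|\F_{k-1}]=fR\,(\sigma^2+e_{k-1}e_{k-1}')+O(\ep_kF_k).
\end{equation}
Set $\mu=f(2-\la R)$, which is bounded below on $I$, and $\varsigma=\la R\sigma^2/(2-\la R)$. By \eqref{forw} and \eqref{cov},
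\begin{equation}\label{quad}
\g_k^{-1}(e_ke_k'-e_{k-1}e_{k-1}')=-\mu\,(e_{k-1}e_{k-1}'-\varsigma)+\Xi_k+O(\ep_kF_k),
\end{equation}
where $\Xi_k$ is the martingale difference
\[
\Xi_k=(1-\g_kf_k)e_{k-1}D_k'+(1-\g_kf_k')e_{k-1}'D_k+\g_k\big(D_kD_k'-\E[D_kD_k'|\F_{k-1}]\big).
\]
Let $G_n=\sum_{k\le n}F_k\ge n$. We claim that, for each $\ep\in]0,1[$, almost surely for $n$ large,
\begin{equation}\label{Xi}
\max_{m\le n}\Big|\sum_{k\le m}\Xi_k\Big|\le2\ep G_n\qquad\text{for all }x,x'\in I_n .
\end{equation}
In setting (P), Lemma \ref{Lapr} gives $\E|\Xi_k|^{p/2}\le Ch_k^{d(1-p/2)}$. So $\sum k^{-p/2}\E|\Xi_k|^{p/2}<\infty$, and \eqref{Xi} follows from Chow's theorem. In setting (U), we have $\chi_k|D_k|\le Ck^\vartheta h_k^{-d}$ and $\E[D_k^2|\F_{k-1}]\le Ch_k^{-d}F_k$. Hence, for $k\le n$,
\[
|\chi_k\Xi_k|\le b_n,\qquad \E[\chi_k\Xi_k^2|\F_{k-1}]\le b_nF_k,\qquad b_n=Cn^{2\vartheta}h_n^{-d}=O(n^{1-c}).
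\]
Since $e^y\le1+y+y^2$ for $|y|\le1$, the two sequences $\exp\big(b_n^{-1}\sum_{k\le m}[\pm\ep\chi_k\Xi_k-\ep^2F_k]\big)$, $m\le n$, are supermartingales. By the maximal inequality,
\[
\max_{m\le n}\Big|\sum_{k\le m}\chi_k\Xi_k\Big|\le\ep G_n+\ep^{-1}b_n(\ln n)^2
\]
outside an event of probability $2e^{-(\ln n)^2}$. A union bound over $I_n^2$ and the Borel-Cantelli lemma give \eqref{Xi}, since $\chi_k=1$ for large $k$.

Let $U_m=\sum_{k\le m}(e_{k-1}e_{k-1}'-\varsigma)$, so that $e_me_m'=U_{m+1}-U_m+\varsigma$. We sum \eqref{quad} over $k\le m$. By Abel summation and $\g_k^{-1}-\g_{k-1}^{-1}=o(1)$, the left-hand side becomes $\g_m^{-1}e_me_m'+\sum_{k\le m}o(F_k)$. Using \eqref{Xi} and $\max_{m\le n}\g_m^{-1}=o(n)$, we find that, for $\delta$ small and almost surely for $n$ large,
\[
U_{m+1}=(1-\mu\g_m)U_m+\g_mw_m,\qquad \max_{m\le n}|w_m|\le3\ep G_n .
\]
As soon as $\mu\g_m\le1$, this gives $|U_{m+1}|\le\max\{|U_m|,|w_m|/\mu\}$. Hence $|U_n|\le C\ep G_n$. For $x=x'$, we have $G_n=n+2n\varsigma+2U_n$, so that $G_n\le Cn$ if $\ep$ is small. The same bound on $G_n$ then holds for all pairs, and
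\begin{equation}\label{U}
|U_n|\le C\ep n .
\end{equation}
This has been proved for $x,x'\in I_n$ with $|x-x'|\le2\delta h_n$. By Lemma \ref{Lapr} and the continuity of $\varsigma$, it extends to all $x,x'\in I$ with $|x-x'|\le\delta h_n$.

For such a pair, \eqref{U} also holds at every time $k\le n$ beyond an almost surely finite index that does not depend on the pair. Since $|\omega_{k+1}-\omega_k|\le C\omega_k/k$, Abel summation gives
\[
\Big|\sum_{k\le n}\omega_k(e_{k-1}e_{k-1}'-\varsigma)\Big|\le C\ep s_n^2
\]
almost surely for $n$ large. The case $x=x'$ yields the first statement. Together with \eqref{omega}, \eqref{cov} and Lemma \ref{LSM}, this shows that $s_n^{-2}\langle M(x),M(x')\rangle_n$ is within $C\ep$ of
\[
\frac{(1-q)^2}{1+ad-2q}\ \frac{R(\sigma^2+\varsigma)}{f}=v_\la(x),
\]
which is the second statement. \hfill$\square$

\subsection{Proof of Lemma \ref{Lmax}}

Stop all the martingales just before some $\langle M^j\rangle$ exceeds $1+\ep_0$ or one of the cross sums exceeds $J^{-c_0}$. These sums are predictable, and nothing changes on $\Gamma$. We may thus assume that these upper bounds always hold. For $0<z\le4\sqrt{\ln J}$, we have, uniformly as $J\to\infty$,
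\[
\Lambda_k^j(z):=\sum_{l\le k}\ln\E\big[e^{z\Delta M_l^j}\big|\F_{l-1}\big]=\frac{z^2}2\langle M^j\rangle_k(1+o(1)),
\]
and $L_k^j(z)=\exp(zM_k^j-\Lambda_k^j(z))$ is a martingale with mean $1$.

Fix $u\in]t,1[$ and $\xi,w\in]0,1[$ with $(1+\xi)u^2<w$. Set $z=u\sqrt{2\ln J}$ and $z'=t\sqrt{2\ln J}$. Let $\tilde L^j$ be the value at time $n$ of $L^j(z)$ stopped when it first exceeds $J^w$. Then $\E\tilde L^j=1$ and $\tilde L^j\le2J^w$.

If $A$ and $B$ are centred and bounded by $1$, then $\E e^A\ge1$ and $\E e^B\ge1$, so that
\[
\E e^{A+B}=\E e^A+\E e^B-1+\E[(e^A-1)(e^B-1)]\le\E e^A\,\E e^B\,(1+C\E|AB|).
\]
Applying this conditionally at each step gives $\E[\tilde L^i\tilde L^j]\le\exp(Cz^2J^{-c_0})$ for $i\ne j$. So $J^{-1}\sum_j\tilde L^j$ has mean $1$ and variance $O(J^{-c})$.

Next, we compare $L^j(z)^{1+\xi}$ with the martingale $L^j((1+\xi)z)$, and find
\[
\E\big[\tilde L^j\one_{\tilde L^j>J^w}\big]\le J^{-w\xi}\,\E(\tilde L^j)^{1+\xi}\le J^{-w\xi+\xi(1+\xi)u^2(1+\ep_0)+o(1)}=O(J^{-c})
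\]
if $\ep_0$ is small. When $\tilde L^j\le J^w$, we have $\tilde L^j=L_n^j(z)$. By Chebyshev's and Markov's inequalities, $J^{-1}\sum_jL_n^j(z)\ge1/2$ outside an event of probability $O(J^{-c})$.

On $\Gamma\cap\{\max_jM_n^j\le z'\}$, we have, for all $j$,
\[
\ln\frac{L_n^j(z)}{L_n^j(z')}\le(z-z')z'-\frac{z^2-z'^2}2+(\ep_0+o(1))\ln J=\big(\ep_0-(u-t)^2+o(1)\big)\ln J .
\]
Take $\ep_0<(u-t)^2/2$. On this event, and outside the previous exceptional one, $J^{-1}\sum_jL_n^j(z')\ge J^{(u-t)^2/3}$ for large $J$. The left-hand side has mean $1$, so Markov's inequality ends the proof. \hfill$\square$

\end{document}
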